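\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}

\title{Product-quotient surfaces with abelian group\\ and canonical map of degree $32$: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gleissner, Pignatelli and Rito showed by a computer search that exactly two families of product-quotient surfaces with abelian group and at most canonical singularities have canonical map of degree $32$. We give a short proof of their theorem that needs no computer. The absence of base points yields three $1$-forms with pairwise disjoint zeros on each of the two curves, and this forces the group to be $(\ZZ/2)^4$. The same criterion gives a quick verification of their example with $q=1$ and canonical map of degree $24$.
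\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}: 14J29, 14J10.}
\footnotetext{\textit{Keywords}: Canonical map; Abelian covering; Surface isogenous to a product.}}

\section{Introduction}

Let $S$ be a complex surface of general type whose canonical map $\phi$ has two-dimensional image. The degree of $\phi$ is at most $36$ (see Beauville \cite{Be}), and this value occurs \cite{Ri}, but few examples come close to it. We refer to \cite{MP} for a survey. Gleissner, Pignatelli and Rito \cite{GPR} studied the problem for product-quotient surfaces $(A\times B)/G$ with at most canonical singularities, where the bound drops to $32$. Their main theorem says that, \emph{for $G$ abelian, the surfaces with $\deg(\phi)=32$ form exactly two families}, both with $G=(\ZZ/2)^4$.

Their proof bounds the genera of $A$ and $B$, and then uses a MAGMA program to run through all branching types, groups and pairs of generating vectors within the bounds, computing the base locus in each case. The two families appear again in Fallucca's larger classification \cite{Fa}, also done by computer, which contains examples of degree $32$ with non-abelian group. We know of no earlier proof that avoids such a search.

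In this paper we prove the theorem (Theorem \ref{main}) by hand. Degree $32$ means that $G$ acts freely, $q=0$, $p_g=3$ and $|K_S|$ has no base points. The canonical system is then spanned by three products $\alpha_i\otimes\beta_i$ of $1$-forms, and no two of the $\alpha_i$, nor two of the $\beta_i$, can have a common zero. Counting zeros gives $|G|\geq 16$. A pigeonhole argument on the three indices shows that $G$ is a $2$-group, after which the Hurwitz formula gives $G=(\ZZ/2)^4$. What remains is linear algebra in a group of order $4$.

Section \ref{prelim} contains two lemmas on $1$-forms. In Sections \ref{deg32} and \ref{deg24} we use the first of them to recover the examples of \cite{GPR} of degrees $32$ and $24$. The classification is in Section \ref{class}, which does not depend on Section \ref{deg24}. The program of \cite{GPR} also produces results on surfaces of smaller canonical degree (singular quotients with $p_g=3$, and the case $p_g=4$), which we do not revisit.

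Several ingredients come from earlier work. The local description of eigenforms is the one behind the Chevalley--Weil formula and Pardini's theory of abelian coverings \cite{Pa}. Canonical systems are studied through invariant tensors in \cite{Ca2,FG,Fa}, and base points at the crossing of two fibres are used in \cite[Remark 4.1]{GPR} to sketch a uniqueness statement for $q=1$ and $G=(\ZZ/2)^3$. Our use of primary components and of bounds on $|G|$ by branching indices follows the spirit of Bauer and Catanese's classification \cite{BC} for $p_g=q=0$. Lemma \ref{numerical} and Proposition \ref{distinct} are known, and we include their proofs for completeness.

\section{Abelian coverings and canonical systems}\label{prelim}

Throughout, $G$ is a finite abelian group, written additively, that acts faithfully on two smooth projective curves $A$ and $B$ of genus at least $2$. The \emph{product-quotient surface} $S$ is the minimal resolution of the quotient $Y:=(A\times B)/G$ by the diagonal action. For $C=A,B$ we put
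$$\delta_C:=\frac{2g(C)-2}{|G|}>0.$$
The diagonal action is free if and only if no nonzero element of $G$ has fixed points on both curves. In that case $S=Y$, the divisor $K_S$ is ample, and
\begin{equation}\label{inv}
K_S^2=8\chi(\oo_S)=2|G|\delta_A\delta_B,\qquad q=g(A/G)+g(B/G).
\end{equation}
Moreover, the $2$-forms on $S$ are the invariant $2$-forms on $A\times B$, so
\begin{equation}\label{kunneth}
H^0(K_S)=\bigoplus_{\chi\colon G\to\mathbb C^*}H^0(K_A)^{\chi}\otimes H^0(K_B)^{\chi^{-1}}.
\end{equation}
Here $H^0(K_C)^\chi$ is the space of holomorphic $1$-forms $\alpha$ with $g^*\alpha=\chi(g)\alpha$ for all $g\in G$. Its nonzero elements are the \emph{eigenforms} of character $\chi$. We call three $1$-forms on a curve \emph{disjoint} if no two of them have a common zero.

\begin{lemma}\label{criterion}
Assume that $G$ acts freely on $A\times B$. For $i=1,2,3$, let $\alpha_i$ and $\beta_i$ be eigenforms on $A$ and $B$ with inverse characters. The sections $\alpha_i\otimes\beta_i$ of $K_S$ have no common zero if and only if the $\alpha_i$ are disjoint and the $\beta_i$ are disjoint. If this holds and $p_g=3$, then $\deg(\phi)=K_S^2$.
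\end{lemma}

\begin{proof}
Suppose, say, that $\alpha_1$ and $\alpha_2$ vanish at $a\in A$. Since $g(B)\geq2$, the form $\beta_3$ has a zero $b$, and all three sections vanish at $(a,b)$. Conversely, if both triples are disjoint, then at any point $(a,b)$ at most one $\alpha_i$ and at most one $\beta_j$ vanish, so one of the three products does not. In this case, if $p_g=3$, then $\phi$ is a morphism to $\PP^2$. It is finite because $K_S$ is ample, so its degree is $K_S^2$.
\end{proof}

Suppose now that $C/G\cong\PP^1$. The points of $C$ over $p\in\PP^1$ share a cyclic stabilizer, of order $m_p\geq1$. Its generator $g_p$ that acts in a suitable local coordinate by $z\mapsto\zeta_pz$, where $\zeta_p:=\exp(2\pi\sqrt{-1}/m_p)$, is the \emph{monodromy} at $p$. The monodromies at the branch points generate $G$ and have sum zero. By the Riemann Existence Theorem, any list of nonzero elements with these two properties, attached to distinct points of $\PP^1$, comes from a unique $G$-covering. The Hurwitz formula reads
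\begin{equation}\label{hurwitz}
\sum_p\Big(1-\frac1{m_p}\Big)=\delta_C+2.
\end{equation}
An eigenform of character $\chi$ vanishes to the same order $k\geq0$ at all points over $p$, and its leading term $z^kdz$ shows that
\begin{equation}\label{local}
\chi(g_p)=\zeta_p^{\,k+1}.
\end{equation}

\begin{lemma}\label{curve}
Assume that $C/G\cong\PP^1$, and that $C$ has three disjoint eigenforms $\alpha_i$, of characters $\chi_i$, each of which spans its eigenspace. Then $\delta_C\leq1$.

If $\delta_C=1$, there are exactly six branch points, all with $m_p=2$. They form three pairs, and $\chi_i(g_p)$ is $1$ on the $i$-th pair and $-1$ on the other two.
\end{lemma}

\begin{proof}
Let $Z_i\subset\PP^1$ be the image of the zero set of $\alpha_i$. These three sets are pairwise disjoint. For $p\in Z_i$, let $k_p$ be the order of $\alpha_i$ over $p$. We have $k_p\leq m_p-1$. Otherwise, multiplying $\alpha_i$ by a rational function on $\PP^1$ whose only pole is a simple one at $p$, we would get a second, independent, holomorphic form of character $\chi_i$. In particular $Z_i$ consists of branch points.

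Counting the zeros of $\alpha_i$ gives $\sum_{p\in Z_i}k_p/m_p=\delta_C$. We add these three equations and use (\ref{hurwitz}):
$$3\delta_C\leq\sum_p\Big(1-\frac1{m_p}\Big)=\delta_C+2.$$
Thus $\delta_C\leq 1$. If $\delta_C=1$, each $Z_i$ has at least two points, because $k_p/m_p<1$. Every branch point contributes at least $1/2$ to the sum (\ref{hurwitz}), which equals $3$. So there are exactly six branch points, two in each $Z_i$, with $m_p=2$ and $k_p=1$. The values of $\chi_i$ follow from (\ref{local}).
\end{proof}

\section{The two families of degree $32$}\label{deg32}

Let $G=(\ZZ/2)^4$. A \emph{configuration} consists of a subgroup $N\subset G$ of order $4$, with nontrivial cosets $N_1,N_2,N_3$, and of elements $a_i,a_i',b_i,b_i'\in N_i$ for $i=1,2,3$, such that:
\begin{itemize}
\item[(a)] each of the lists $(a_1,a_1',a_2,a_2',a_3,a_3')$ and $(b_1,b_1',b_2,b_2',b_3,b_3')$ generates $G$ and has sum zero;
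\item[(b)] $\{a_i,a_i'\}\cap\{b_i,b_i'\}=\emptyset$ for each $i$.
\end{itemize}
Let $A$ and $B$ be $G$-coverings of $\PP^1$ with these two lists of monodromies. As the two sets of six branch points move, the surfaces $S$ describe an irreducible family.

\begin{proposition}\label{existence}
The surfaces given by a configuration have $\deg(\phi)=32$.
\end{proposition}

\begin{proof}
The action is free by (b), and $\delta_A=\delta_B=1$ by (\ref{hurwitz}). So (\ref{inv}) gives $K_S^2=32$, $q=0$ and $p_g=3$. Let $\chi_i=\chi_i^{-1}$ be the character with kernel $N\cup N_i$. The double covering $A/\ker\chi_i\to\PP^1$ is branched at the four points with monodromy outside $N_i$, so $A/\ker\chi_i$ is an elliptic curve. Its holomorphic $1$-form pulls back to an eigenform $\alpha_i$ of character $\chi_i$. The zeros of $\alpha_i$ are the ramification points of $A\to A/\ker\chi_i$, which lie over the two points with monodromy in $N_i$. Hence the $\alpha_i$ are disjoint. The same construction works on $B$, and Lemma \ref{criterion} applies.
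\end{proof}

We now write the two examples of \cite[Section 3]{GPR} as configurations. Let $e_1,\ldots,e_4$ be a basis of $G$, and abbreviate $e_1+e_3$ to $e_{13}$, and so on. In both examples
$$N=\langle e_{12},e_{34}\rangle,\qquad N_1=e_1+N,\quad N_2=e_3+N,\quad N_3=e_{13}+N,$$
and conditions (a) and (b) can be read off the table.

\subsection{Six distinct monodromies}\label{first}
$$
\begin{array}{c|c|c|c}
 & i=1 & i=2 & i=3\\ \hline
a_i,\ a_i' & e_1,\ e_2 & e_3,\ e_4 & e_{13},\ e_{24}\\
b_i,\ b_i' & e_{234},\ e_{134} & e_{124},\ e_{123} & e_{14},\ e_{23}
\end{array}
$$

\subsection{Five distinct monodromies}\label{second}
$$
\begin{array}{c|c|c|c}
 & i=1 & i=2 & i=3\\ \hline
a_i,\ a_i' & e_1,\ e_{134} & e_{123},\ e_{123} & e_{13},\ e_{14}\\
b_i,\ b_i' & e_2,\ e_{234} & e_{124},\ e_{124} & e_{23},\ e_{24}
\end{array}
$$

\medskip
The two families are told apart by an argument that goes back to Catanese \cite{Ca1} (see also \cite[Theorem 1.3]{BC}).

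\begin{proposition}\label{distinct}
A surface of the family \ref{first} and a surface of the family \ref{second} have non-isomorphic fundamental groups. In particular they are not deformation equivalent.
\end{proposition}

\begin{proof}
Let $\Gamma_A,\Gamma_B\subset\mathrm{PSL}_2(\mathbb R)$ be the groups of all lifts of elements of $G$ to the universal coverings of $A$ and $B$. Then $\pi:=\pi_1(S)$ is the fibre product $\Gamma_A\times_G\Gamma_B$. A nontrivial element of $\mathrm{PSL}_2(\mathbb R)$ has abelian centralizer. So the elements of $\pi$ with non-abelian centralizer form the union of $\Pi_A:=\pi_1(A)\times1$ and $\Pi_B:=1\times\pi_1(B)$, and these are the two maximal subgroups contained in that union.

Up to exchanging $A$ and $B$, the group $\pi$ therefore determines the homomorphism $\Gamma_A=\pi/\Pi_B\to\pi/\Pi_A\Pi_B=G$. The images of the torsion elements of $\Gamma_A$ are the elements of $G$ with a fixed point on $A$. On either curve, there are six nonzero such elements in the first family and five in the second.
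\end{proof}

\section{The family of degree $24$ with $q=1$}\label{deg24}

The irregular example of \cite[Section 4]{GPR} can be checked in the same way. Let $G=(\ZZ/2)^3$, with basis $e_1,e_2,e_3$. Let $A\to\PP^1$ have monodromies $e_1,e_1,e_2,e_2,e_3,e_3$. Let $B\to E$ be a connected $G$-covering of an elliptic curve, branched at three points $p_1,p_2,p_3$ with monodromies $e_{23},e_{13},e_{12}$. Such a covering exists because these elements have sum zero and one of the two handle loops of $E$ can be sent to $e_1$. The action on $A\times B$ is free, $\delta_A=1$ and $\delta_B=3/2$. So (\ref{inv}) gives $K_S^2=24$, $q=1$ and $p_g=3$.

For $\{i,j,k\}=\{1,2,3\}$, let $\chi_i$ be the character with kernel $\langle e_i,e_{jk}\rangle$. As in Proposition \ref{existence}, the elliptic curves $A/\ker\chi_i$ give three disjoint eigenforms $\alpha_i$. The double covering $B/\ker\chi_i\to E$ is defined by a linear equivalence $2x_i\equiv p_j+p_k$ with $x_i\in E$, and it carries an anti-invariant $1$-form that vanishes only over $x_i$. The pull-back $\beta_i$ of this form to $B$ has character $\chi_i$ and vanishes only over $x_i$ and $p_i$. An equality $x_i=p_j$ would give $p_j\equiv p_k$, and $x_i=x_j$ would give $p_i\equiv p_j$. Both are impossible on $E$. So the $\beta_i$ are disjoint, and $\deg(\phi)=24$ by Lemma \ref{criterion}.

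\section{The classification}\label{class}

We start with the standard numerical reduction (see \cite{Be} and \cite[Section 1]{GPR}).

\begin{lemma}\label{numerical}
If $Y$ has at most canonical singularities and $\deg(\phi)=32$, then
\begin{equation}\tag{$*$}\label{star}
\text{$G$ acts freely on $A\times B$,\quad $q=0$,\quad $p_g=3$,\quad and $|K_S|$ is base point free.}
\end{equation}
\end{lemma}

\begin{proof}
Write $e$ for the topological Euler number. The map $A\times B\to Y$ is unramified outside a finite set, and $K_S$ is the pull-back of $K_Y$. So $K_S$ is nef and $K_S^2=K_{A\times B}^2/|G|=2e(A\times B)/|G|$. An orbit with stabilizer of order $n>1$ contributes $1/n$ to $e(A\times B)/|G|$ and at least $1$ to $e(S)$. Hence $K_S^2\leq2e(S)$, with equality only if the action is free. By Noether's formula this inequality is $K_S^2\leq8\chi(\oo_S)$. As $\phi(S)$ is a nondegenerate surface in $\PP^{p_g-1}$, we get
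$$32(p_g-2)\leq\deg(\phi)\deg\phi(S)\leq K_S^2\leq8(1-q+p_g).$$
Since $p_g\geq3$, this forces $p_g=3$, $q=0$ and equality throughout. So the action is free and $K_S$ is ample, and equality in the middle means that $|K_S|$ has no base points.
\end{proof}

In the next two lemmas we assume (\ref{star}). By (\ref{inv}), both $A/G$ and $B/G$ are rational and
\begin{equation}\label{sixteen}
|G|\,\delta_A\delta_B=16.
\end{equation}
Choose a basis of every eigenspace in (\ref{kunneth}). The products form a basis $\alpha_i\otimes\beta_i$, $i=1,2,3$, of $H^0(K_S)$, where $\alpha_i$ has character $\chi_i$ and $\beta_i$ has character $\chi_i^{-1}$. By Lemma \ref{criterion} both triples are disjoint. If the eigenspace of $\alpha_i$ had dimension at least $2$, then $\beta_i$ would occur in two of the products, against disjointness. So each $\alpha_i$ spans its eigenspace, and likewise each $\beta_i$. Thus Lemma \ref{curve} applies to both curves, and $\delta_A,\delta_B\leq1$.

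\begin{lemma}\label{twogroup}
The order of $G$ is a power of $2$.
\end{lemma}

\begin{proof}
The group $G$ acts faithfully on $S$ by $g\cdot[a,b]=[ga,b]$, and $g$ multiplies $\alpha_i\otimes\beta_i$ by $\chi_i(g)$. So $\phi$ factors through the quotient of $S$ by
$$M:=\{g\in G:\chi_1(g)=\chi_2(g)=\chi_3(g)\},$$
and $|M|$ divides $\deg(\phi)=32$.

Suppose that $G$ has a Sylow $\ell$-subgroup $P\neq0$ with $\ell$ odd. For $\{i,j,k\}=\{1,2,3\}$ put
$$P_i:=\{g\in P:\chi_j(g)=\chi_k(g)\}.$$
Since $P\cap M=0$, the character $\chi_i\chi_j^{-1}$ is injective on $P_i$. Hence $P_i$ is cyclic.

Let $\Sigma_A$ be the set of nonzero elements of $P$ with a fixed point on $A$. It generates $P$, because the $\ell$-primary parts of the monodromies do. At any point of $A$ two of the three forms, say $\alpha_j$ and $\alpha_k$, do not vanish, so $\chi_j=\chi_k$ on the stabilizer by (\ref{local}). Therefore $\Sigma_A\subset P_1\cup P_2\cup P_3$. The analogous set $\Sigma_B$ has the same two properties.

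No $P_i$ meets both $\Sigma_A$ and $\Sigma_B$, for its unique subgroup of order $\ell$ would then have fixed points on both curves. As there are only three indices, one of the two sets meets only one $P_i$, and so lies in it. That set generates $P$, hence $P_i=P$. But $P$ meets both sets, a contradiction.
\end{proof}

\begin{lemma}\label{group}
We have $G\cong(\ZZ/2)^4$, and the monodromies of $A$ and $B$ form a configuration.
\end{lemma}

\begin{proof}
By (\ref{sixteen}), the integers $2g(A)-2$ and $2g(B)-2$ have product $16|G|$, so they are powers of $2$. Thus $\delta_A,\delta_B\in\{1,\frac12,\frac14,\ldots\}$.

Suppose that $\delta_A\leq\frac12$, so that $|G|\geq32$ by (\ref{sixteen}). Let $m_1\leq\cdots\leq m_r$ be the branching indices of $A$, and let $m$ be the exponent of $G$. As $G$ is a $2$-group, every generating set contains an element of order $m$. So each curve has a stabilizer of order $m$, and these two subgroups meet trivially. Also, any $r-1$ of the monodromies of $A$ generate $G$. It follows that
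$$m_{r-1}=m_r=m,\qquad m^2\leq|G|\leq m_1\cdots m_{r-1}.$$
By (\ref{hurwitz}) we have $2<\sum(1-1/m_j)\leq\frac52$, so $3\leq r\leq5$.
\begin{itemize}
\item If $r=5$, the indices are $(2,2,2,2,2)$.
\item If $r=4$, then $m\geq4$, and the indices are $(2,2,4,4)$.
\item If $r=3$, then $m^2\leq m_1m$ gives $m_1=m$, and the indices are $(4,4,4)$.
\end{itemize}
In each case $|G|\leq m_1\cdots m_{r-1}=16$, a contradiction.

Hence $\delta_A=1$. By symmetry $\delta_B=1$, and so $|G|=16$. By Lemma \ref{curve} each curve has six monodromies, all of order $2$, so $G\cong(\ZZ/2)^4$ and $\chi_i^{-1}=\chi_i$. By the same lemma, $(\chi_1,\chi_2,\chi_3)$ sends the three pairs of monodromies of either curve to
$$(1,-1,-1),\qquad(-1,1,-1),\qquad(-1,-1,1).$$
These generate a group of order $4$. So the kernel $N$ of $(\chi_1,\chi_2,\chi_3)$ has order $4$, and each nontrivial coset of $N$ contains one pair from each curve. Condition (a) holds for every covering of $\PP^1$, and (b) holds because the action is free.
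\end{proof}

\begin{lemma}\label{two}
Up to automorphisms of $G$ and reordering of the two lists, the only configurations are \ref{first} and \ref{second}.
\end{lemma}

\begin{proof}
Consider the following elements of $N$:
$$u_i:=a_i+a_i',\qquad v_i:=b_i+b_i',\qquad s:=a_1+a_2+a_3,\qquad t:=b_1+b_2+b_3.$$
Since $G=\langle a_1,a_2\rangle\oplus N=\langle b_1,b_2\rangle\oplus N$, condition (a) says that
$$u_1+u_2+u_3=v_1+v_2+v_3=0,\qquad N=\langle u_1,u_2,u_3,s\rangle=\langle v_1,v_2,v_3,t\rangle.$$
As $N$ is not cyclic, at most one $u_i$ and at most one $v_i$ are zero. If $u_i$ and $v_i$ are both nonzero, then $\{b_i,b_i'\}$ is the complement of $\{a_i,a_i'\}$ in $N_i$ by (b). In that case $u_i=v_i$, because the four elements of $N_i$ have sum zero.

\smallskip
\emph{Case 1: one of the triples $(u_i)$, $(v_i)$ has no zero entry.} Then $u_i=v_i$ for two indices, hence for all three, and $u_1,u_2,u_3$ are the three nonzero elements of $N$. Exchanging $a_i$ with $a_i'$ adds $u_i$ to $s$, so we may assume $s=0$. Then $a_3=a_1+a_2$ and $a_3'=a_1'+a_2'$. So $a_1,a_1',a_2,a_2'$ is a basis of $G$, which we may take to be $e_1,e_2,e_3,e_4$. The pairs $\{b_i,b_i'\}$ are the complements, and we obtain \ref{first}.

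\smallskip
\emph{Case 2: each triple has a zero entry.} The two nonzero entries of each triple are equal, and there is an index at which both triples are nonzero. So all four nonzero entries are the same element $n$. The subgroup $\langle n\rangle$ has index $2$ in $N$ and contains neither $s$ nor $t$. It therefore contains
$$s+t=(a_1+b_1)+(a_2+b_2)+(a_3+b_3),$$
and hence at least one of these three summands, say $a_2+b_2$. By (b), this forces $b_2=a_2+n$ and $u_2=v_2=0$. So for $i=1,3$ we have $u_i=v_i=n$, and $\{b_i,b_i'\}$ is the complement of $\{a_i,a_i+n\}$ in $N_i$. By (a), $a_1,a_2,a_3,n$ is a basis of $G$, which we may take to be $e_1,e_{123},e_{13},e_{34}$. Then $N=\langle s,n\rangle=\langle e_{12},e_{34}\rangle$, and we obtain \ref{second}.
\end{proof}

We have arrived at the theorem of Gleissner, Pignatelli and Rito \cite[Section 1 and the first part of Proposition 5.3]{GPR}.

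\begin{theorem}\label{main}
Let $S$ be a product-quotient surface with abelian group $G$, such that $(A\times B)/G$ has at most canonical singularities. The following are equivalent:
\begin{enumerate}
\item[(i)] the canonical map of $S$ has degree $32$;
\item[(ii)] $G$ acts freely on $A\times B$, $q=0$, $p_g=3$ and $|K_S|$ is base point free;
\item[(iii)] $G\cong(\ZZ/2)^4$ and $S$ belongs to one of the families \ref{first} and \ref{second}.
\end{enumerate}
No surface of the first family is deformation equivalent to a surface of the second. Thus there are exactly two families of such surfaces with canonical map of degree $32$.
\end{theorem}

\begin{proof}
Lemma \ref{numerical} gives (i)$\Rightarrow$(ii), Lemmas \ref{group} and \ref{two} give (ii)$\Rightarrow$(iii), and Proposition \ref{existence} gives (iii)$\Rightarrow$(i). The families are distinct by Proposition \ref{distinct}.
\end{proof}

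\end{document}
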